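# Substrate pinning and the loss of superfluidity in the second layer of ⁴He on graphite

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reentrant superfluidity of the second layer of ⁴He on graphite has been attributed to phase coexistence on the basis of experiments and simulations. We derive rigorous bounds on its superfluid fraction that hold in the thermodynamic limit at every temperature. An arbitrarily weak random substrate potential freezes every sufficiently narrow peak of the structure factor, and this extends Leggett's bound to liquid puddles and floating solids. For a planar layer of atoms with a hard core, we prove that the superfluid fraction vanishes at least as $\delta^{1/4}$, and as $\delta^{1/3}$ in the ground state, where $\delta$ is the relative distance from close packing. Nothing is assumed about crystalline order, registry or vacancies. For gas-liquid and liquid-solid coexistence we obtain explicit bounds in terms of the local structure of the film.

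---

The second atomic layer of ⁴He on graphite is a strongly correlated Bose system whose density can be tuned from a gas to a solid. It is superfluid only within a window of coverage. Any account of its phase diagram must explain why this window opens and why it closes.

Heat capacity measurements [1,2] show gas-liquid coexistence, a uniform liquid, an intermediate phase and an incommensurate solid. Torsional oscillators [3–5] detect a signal that appears near the end of the gas-liquid region and falls as the denser phases grow. Usami and Fukuyama [5] measured both quantities on one sample. They found a reduced signal in the intermediate phase and none in the solid, and attributed its unusual temperature dependence to substrate imperfections.

Pierce and Manousakis [6] obtained such a sequence of phases by path integral Monte Carlo, with at most 52 atoms above a frozen first layer. They identified the intermediate phase as a $\sqrt7\times\sqrt7$ solid and explained the reentrance by the growth of coexisting phases. Later simulations find either no commensurate solid [7,8] or a 7/12 solid [9,10], with a superfluid fraction near 0.3 in Ref. [10].

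Analytical results are more limited. Leggett's bound [11,12] requires a modulated mean density, which must be computed or assumed [13]. The argument of Ref. [14] applies to a crystal without vacancies or interstitials. Absence of superfluidity has been proved for the disordered one-dimensional Tonks-Girardeau gas [15], but we know of no proof that compression destroys it in a two-dimensional continuum film. On a smooth substrate the statement is in fact false. A puddle or a crystal can slide as a whole, so the ground-state superfluid fraction is one at every coverage.

Here we show that an arbitrarily weak random potential removes this obstacle. We first prove a general inequality, Eq. (8), that holds for any interactions outside a hard core. We then apply it to gas-liquid coexistence, to the highest coverages, and to liquid-solid coexistence. The high-coverage result, Eq. (12), needs no information about the state of the film. The idea of pinning by weak disorder is due to Larkin and to Imry and Ma [16]. Our quantitative version uses the Schwartz-Soffer argument [17] and a fluctuation bound of Falk-Bruch type [18]. A similar combination has been used for quantum spins [19].

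We place $N$ second-layer atoms in a periodic $L\times L$ cell, with density $\rho=N/L^2$ and in-plane positions $\mathbf r_i$. The atoms have a hard core of diameter $a$, and their heights lie in a fixed finite interval. The Hamiltonian is

$$H=\sum_i\frac{p_i^2}{2m}+U+\sum_iV(\mathbf r_i). \tag{1}$$

Here $U$ is any real, bounded, symmetric potential energy, and none of our constants depends on it. It may contain the helium pair potential outside the core, the corrugated graphite potential and a frozen first layer. The proofs are unchanged if a mobile first layer is added as a separate species.

The substrate imperfection is the Gaussian field

$$V(\mathbf r)=\frac{\sqrt2}{L}{\sum_{\mathbf q}}'\sqrt{\Delta(q)}\,(\xi_{\mathbf q}\cos\mathbf q\cdot\mathbf r+\zeta_{\mathbf q}\sin\mathbf q\cdot\mathbf r).$$

The sum contains one vector from each nonzero pair $\pm\mathbf q$, and the amplitudes are independent standard normal variables. The spectrum $\Delta$ is positive, continuous and rapidly decreasing. The energy $u(q)=\sqrt{\rho\Delta(q)}$ measures the strength of the disorder.

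We write $\langle\cdot\rangle$ for the thermal average and $\mathbb E$ for the disorder average, and set $k_B=1$. The superfluid fraction is given by the winding number estimator [20],

$$f_s=\frac{mTL^2}{2\hbar^2N}\,\mathbb E\langle|\mathbf W|^2\rangle=\frac{m}{2\hbar^2N}\sum_{\mathbf e}\mathbb E\,F_{\mathbf e}''(0).$$

Here $F_{\mathbf e}(k)$ is the free energy with each $\mathbf p_i$ replaced by $\mathbf p_i+\hbar k\mathbf e$, and $\mathbf e$ runs over the two axes. We work at $T>0$. All estimates are uniform as $T\to0$, so that limit may be taken before or after $L\to\infty$.

The first step is to bound the part of the structure factor that fluctuates within a given sample. With $\rho_{\mathbf q}=\sum_je^{-i\mathbf q\cdot\mathbf r_j}$, define

$$S(\mathbf q)=\frac1N\,\mathbb E\langle|\rho_{\mathbf q}|^2\rangle,\qquad S_c(\mathbf q)=\frac1N\,\mathbb E\big\langle|\rho_{\mathbf q}-\langle\rho_{\mathbf q}\rangle|^2\big\rangle .$$

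Clearly $S_c\le S$. We claim that, for $\mathbf q\ne0$,

$$S_c(\mathbf q)\le\frac{T}{u(q)}\,S(\mathbf q)^{1/2}+\left(\frac{\hbar^2q^2}{4m\,u(q)}\right)^{1/2}S(\mathbf q)^{1/4}. \tag{2}$$

Thus a sufficiently tall peak of $S$ is almost entirely static.

To prove Eq. (2), let $A=\sum_i\cos\mathbf q\cdot\mathbf r_i$ and $B=\sum_i\sin\mathbf q\cdot\mathbf r_i$. The Hamiltonian contains the term $\lambda\xi_{\mathbf q}A$, with $\lambda=\sqrt{2\Delta}/L$. The static susceptibility of $A$ is therefore $\chi_A=-\lambda^{-1}\partial\langle A\rangle/\partial\xi_{\mathbf q}$. Gaussian integration by parts gives

$$\lambda\,\mathbb E\chi_A=-\mathbb E\big[\xi_{\mathbf q}\langle A\rangle\big]\le(\mathbb E\langle A^2\rangle)^{1/2}.$$

The same holds for $B$. Since $A^2+B^2=|\rho_{\mathbf q}|^2$, we obtain

$$\mathbb E(\chi_A+\chi_B)\le N S^{1/2}/u. \tag{3}$$

Next take eigenstates $n,n'$ with Boltzmann probabilities $p_n,p_{n'}$, and put $\omega=E_{n'}-E_n$. Assign to this pair the nonnegative weight

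$$w=|\langle n|A-\langle A\rangle|n'\rangle|^2\,(p_n-p_{n'})/\omega,$$

where the last ratio means $p_n/T$ if $\omega=0$. Summing over pairs gives

$$\sum w=\chi_A,\qquad \sum w\,\omega^2=\frac{\hbar^2}{m}\Big\langle\sum_i|\nabla_iA|^2\Big\rangle,\qquad \sum w\,\frac\omega2\coth\frac{\omega}{2T}=\langle A^2\rangle-\langle A\rangle^2 .$$

We use $(\omega/2)\coth(\omega/2T)\le T+|\omega|/2$, add the corresponding relations for $B$, and average over the disorder. Since $|\nabla_iA|^2+|\nabla_iB|^2=q^2$, the Cauchy-Schwarz inequality yields

$$NS_c\le T\,\mathbb E(\chi_A+\chi_B)+\tfrac12\left[\frac{N\hbar^2q^2}{m}\,\mathbb E(\chi_A+\chi_B)\right]^{1/2}.$$

Inserting Eq. (3) proves Eq. (2).

We also need a consequence of the hard core. Fix a cutoff $Q$. Every periodic field $\Phi$ with Fourier components in $q\le Q$ obeys

$$\sum_i|\Phi(\mathbf r_i)|^2\le K\int|\Phi|^2d^2r, \tag{4}$$

with $K$ independent of $L$ and of the configuration. To see this, write $\Phi=h*\Phi$, where $h$ is smooth and rapidly decreasing and $\hat h=1$ for $q\le Q$. The Cauchy-Schwarz inequality gives Eq. (4) with

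$$K=\|h\|_1\,\sup\sum_j|h(\mathbf r-\mathbf r_j)|.$$

The sum includes periodic images. The supremum over points and configurations is finite because the number of atoms above a unit area is bounded.

The choice $\Phi=\sum_{q\le Q}\rho_{\mathbf q}e^{i\mathbf q\cdot\mathbf r}$ has $\sum_i\Phi(\mathbf r_i)=\sum_{q\le Q}|\rho_{\mathbf q}|^2$. Combining Eq. (4) with the Cauchy-Schwarz inequality then gives

$$\frac1N\sum_{q\le Q}S(\mathbf q)\le\frac K\rho. \tag{5}$$

We can now state the general bound. Let $\kappa(q)$ be a real filter supported in $0<q\le Q$. For each configuration define the $2\times2$ matrix field

$$M(\mathbf r)=-\frac1N\sum_{\mathbf q}\kappa(q)\,\hat{\mathbf q}\hat{\mathbf q}\,\rho_{\mathbf q}e^{i\mathbf q\cdot\mathbf r}. \tag{6}$$

With $I$ the unit matrix and $|\cdot|$ the Frobenius norm, put

$$\mathcal R=\frac1{2N}\,\mathbb E\Big\langle\sum_i|I+M(\mathbf r_i)|^2\Big\rangle,\qquad P=\frac1N\sum_{\mathbf q}\kappa^2S_c. \tag{7}$$

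Then

$$\boxed{\;\sqrt{f_s}\le\sqrt{\mathcal R}+\sqrt{KP/2\rho}\;} \tag{8}$$

The quantity $\mathcal R$ depends only on relative positions of pairs and triplets of atoms. Unlike the mean density, it retains the structure of a crystal or puddle whose position is unknown.

The proof starts from Leggett's variational argument in its thermal form [12]. For a real periodic function $\phi$, transform the Gibbs state by $\exp[ik\sum_i\phi(\mathbf r_i)]$ and use the result as a trial state for $F_{\mathbf e}(k)$. The entropy is unchanged, and the term linear in $k$ vanishes because $H$ is real. Hence

$$F_{\mathbf e}''(0)\le\frac{\hbar^2}{m}\Big\langle\sum_i|\mathbf e+\nabla\phi(\mathbf r_i)|^2\Big\rangle .$$

In each sample choose

$$\phi(\mathbf r)=\frac iN\sum_{\mathbf q}\kappa(q)\,\frac{\mathbf q\cdot\mathbf e}{q^2}\,\langle\rho_{\mathbf q}\rangle e^{i\mathbf q\cdot\mathbf r}.$$

Then $\nabla\phi=\bar M\mathbf e$, where $\bar M(\mathbf r)=\langle M(\mathbf r)\rangle$. It follows that $f_s$ is at most the expression $\mathcal R$ with $M$ replaced by $\bar M$. By Eq. (4) and Parseval's identity,

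$$\frac1{2N}\,\mathbb E\Big\langle\sum_i|M(\mathbf r_i)-\bar M(\mathbf r_i)|^2\Big\rangle\le\frac{K}{2N}\,\mathbb E\Big\langle\int|M-\bar M|^2\Big\rangle=\frac{KP}{2\rho}.$$

The triangle inequality completes the proof of Eq. (8).

The correction $P$ is small for every sufficiently narrow filter. Suppose that $|\kappa|\le\kappa_0$ and that its support contains $vN$ wave vectors, the longest of length $q_m$. Let $u$ denote the minimum of $u(q)$ on this support. Equations (2) and (5) and Hölder's inequality give

$$P\le\kappa_0^2\left[\frac Tu\Big(\frac{vK}{\rho}\Big)^{1/2}+\Big(\frac{\hbar^2q_m^2}{4mu}\Big)^{1/2}v^{3/4}\Big(\frac K\rho\Big)^{1/4}\right]. \tag{9}$$

This tends to zero with $v$ for any $u>0$, whatever the state of the film.

We begin the applications at low coverage, where gas coexists with a liquid of density $\rho_L$. Let $x=\rho/\rho_L\le1$. Take a smooth, radial probability density $g$ of fixed shape and width $\ell\ge a$, with $\hat g=0$ for $q>1/\ell$. The coarse-grained density, in units of $\rho_L$, is

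$$n(\mathbf r)=\rho_L^{-1}\sum_jg(\mathbf r-\mathbf r_j).$$

It is bounded, and its spatial mean is $x$. Let $\epsilon$ be the root mean square distance of $n$ from the set $\{0,1\}$, averaged over space, the thermal state and the disorder. A small $\epsilon$ means that almost every region of size $\ell$ is either empty or liquid.

Choose $\kappa=\gamma x\hat g^2$ for $q\neq0$, with $\gamma=2/(2-x)$. Then $M=-\gamma\,g*\Gamma n$, where $\Gamma$ multiplies each nonzero Fourier component by $\hat{\mathbf q}\hat{\mathbf q}$. Denoting spatial means by $\mathrm{av}$, Jensen's inequality gives

$$\mathcal R\le\frac1{2x}\,\mathbb E\big\langle\mathrm{av}\;n\,|I-\gamma\Gamma n|^2\big\rangle .$$

Write $\Gamma n=\frac12(n-x)I+D$, with $D$ traceless. Then

$$|I-\gamma\Gamma n|^2=2\big[1-\tfrac\gamma2(n-x)\big]^2+\gamma^2|D|^2,\qquad \mathrm{av}\,|D|^2=\tfrac12\,\mathrm{av}\,(n-x)^2 .$$

The operator $\Gamma$ is a product of Riesz transforms, which are bounded on $L^4$ uniformly in the cell size [21]. Hence $\mathrm{av}\,|D|^4$ is bounded. By the Cauchy-Schwarz inequality, the average of $n|D|^2$ exceeds that of $|D|^2$ by at most $O(\epsilon)$.

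Also, the averages of $n^2$ and $n^3$ both equal $x+O(\epsilon)$. Therefore

$$\mathcal R\le\frac1{2x}\left[\frac{2x}{(2-x)^2}+\frac{2x(1-x)}{(2-x)^2}+O(\epsilon)\right]=\frac1{2-x}+O(\epsilon/x). \tag{10}$$

The constants do not depend on $L$, $\ell$, $T$ or $u$. For this filter $v\simeq1/4\pi\rho\ell^2$, so at fixed coverage the two terms of Eq. (9) are of order $T/u\ell$ and $u^{-1/2}\ell^{-5/2}$. When these terms and $\epsilon$ are negligible,

$$f_s\le\frac1{2-x}. \tag{11}$$

This is the Hashin-Shtrikman value for a conductor with holes [22], obtained here from the many-body Hamiltonian. It limits the superfluid fraction, even at $T=0$, until the liquid covers the substrate.

Equations (8)–(10) hold for every state of the model, but the smallness of $\epsilon$ is a hypothesis. Disorder is expected to round the transition in two dimensions [16,23], so $\ell$ should lie below the size of the resulting domains.

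We turn now to the highest coverages, where no hypothesis on the structure is needed. Let the second-layer atoms move in a plane, and write

$$\rho=\frac{\rho_{cp}}{1+\delta},\qquad\rho_{cp}=\frac{2}{\sqrt3a^2},\qquad G=\frac{4\pi}{\sqrt3a},\qquad E_0=\frac{\hbar^2}{ma^2}.$$

Let $u$ be the minimum of $u(q)$ for $0.9G\le q\le1.1G$. We will prove that, for every $\delta>0$,

$$\boxed{\;\limsup_{L\to\infty}f_s\le C\left[\delta+\Big(\frac{E_0}{u}\Big)^{4/9}\delta^{1/3}+\frac Tu\,\delta^{1/4}\right]\;} \tag{12}$$

where $C$ is a pure number. The disorder cannot be omitted, because the ground state on a smooth substrate has $f_s=1$ for every $\delta$.

Since $f_s\le1$, we may assume $\delta\le1$. We set $a=1$, extend each configuration periodically to the plane, and let $C$ change from line to line.

The geometric input is the following statement. In any configuration one can assign to each atom a triangular lattice $\mathcal T_i$, of unit spacing and containing $\mathbf r_i$, such that

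$$\sum_{i=1}^N\Big|\sum_jk(\mathbf r_i-\mathbf r_j)-\sum_{\mathbf z\in\mathcal T_i}k(\mathbf r_i-\mathbf z)\Big|\le C_k\,\delta N \tag{13}$$

for every Schwartz function $k$. The constant $C_k$ depends only on $k$.

To prove it we use a classical theorem [24]. Every Voronoi cell in a packing of discs of unit diameter has area at least $\sqrt3/2$, with equality only for the circumscribed regular hexagon. Write the area of cell $j$ as $\sqrt3/2+\alpha_j$. Then $\alpha_j\ge0$ and $\sum_{j=1}^N\alpha_j=\sqrt3N\delta/2$.

We first show that if $\alpha_j$ is below a fixed small number, atom $j$ has six neighbors within $C\alpha_j$ of the vertices of a regular unit hexagon centered on it. A cell of bounded area has bounded diameter, because it is convex and contains a disc. Compactness and the equality case then show that there are six neighbors whose positions approach such a hexagon as $\alpha_j\to0$. These neighbors exclude all other atoms to a distance 1.5, so they determine the cell.

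Let their distances be $1+s_1,\dots,1+s_6$, with $s_k\ge0$, and put $s=\max s_k$. The hard core forces each angle between consecutive neighbors to be at least $\pi/3-Cs$. The six angles sum to $2\pi$, so each is within $Cs$ of $\pi/3$.

Now expand the area of the cell about the regular hexagon. Side $k$ has length $1/\sqrt3$ and moves outward by $s_k/2$. Its rotation has no first-order effect, because the bond meets it at its midpoint. Thus

$$\alpha_j=\frac{1}{2\sqrt3}\sum_ks_k+O(s^2)\ge\frac s4$$

for small $s$, which proves the assertion. We let $\mathcal T_j$ be the lattice generated by this hexagon. If $\alpha_j$ is not small, its orientation is arbitrary.

Next, for $R\ge1$ let $\eta_i(R)$ be the sum of $\alpha_j$ over atoms within $4R$ of $\mathbf r_i$. Suppose that $R^2\eta_i\le c$, where $c$ is a small constant. Any point within $R+1$ of $\mathbf r_i$ can be approached by a walk that starts at atom $i$ and always takes the bond pointing most nearly toward it. Each bond is shorter than 1.01 and points within $31^\circ$ of the target. The distance to the target therefore falls by at least 0.1 per step until it is below 0.7.

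The walk takes at most $CR$ steps and stays within $4R$ of $\mathbf r_i$. Adjacent atoms share a bond, so the orientations of their hexagons differ by at most $C\eta_i$. Every step is consequently within $CR\eta_i$ of a nearest-neighbor vector of $\mathcal T_i$, and the endpoint is within $CR^2\eta_i<0.1$ of a site of $\mathcal T_i$.

If the target is an atom, the hard core ensures that the walk ends on it. If the target is a site of $\mathcal T_i$, the site close to the endpoint lies within 0.8 of the target and must coincide with it. Every atom within $R+1$ of $\mathbf r_i$ is thus matched to a distinct site, and every site within $R$ is used. Matched points are at most $CR^2\eta_i$ apart.

Use a smooth partition of unity to write $k=\sum_Rk_R$, with $R=1,2,4,\dots$ and $k_R$ supported within radius $R$. The norms $\|k_R\|=\sup(|k_R|+|\nabla k_R|)$ decrease faster than any power of $R$.

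When $R^2\eta_i\le c$, the matching shows that the contribution of $k_R$ to the $i$th term of Eq. (13) is at most $CR^4\eta_i\|k_R\|$. When $R^2\eta_i>c$, the same bound holds because each of the two sums is at most $CR^2\|k_R\|$. Finally, $\sum_i\eta_i(R)\le CR^2\delta N$. Summing $R^6\|k_R\|$ over $R$ proves Eq. (13).

We apply Eq. (13) twice. Choose $\kappa$ to be a smooth radial function of fixed shape, supported in $0.9G\le q\le1.1G$, with $\kappa(G)=\rho/3\rho_{cp}$. Its support meets only the first shell of reciprocal vectors of any $\mathcal T_i$, whatever the orientation.

First take $\hat k=\kappa\,\hat{\mathbf q}\hat{\mathbf q}$, so that $M(\mathbf r_i)=-\rho^{-1}\sum_jk(\mathbf r_i-\mathbf r_j)$. The six first-shell vectors satisfy $\sum\hat{\mathbf G}\hat{\mathbf G}=3I$. By Poisson summation, the lattice sum in Eq. (13) equals $\rho I$. Hence $\sum_i|I+M(\mathbf r_i)|\le C\delta N$. Since $M$ is bounded,

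$$\mathcal R\le C\delta. \tag{14}$$

Second, put $t=q-G$ and take $\hat k=\kappa^2t^2$. The lattice sum now vanishes, while $\mathbb E\langle\sum_{ij}k(\mathbf r_i-\mathbf r_j)\rangle=\rho\sum_{\mathbf q}\kappa^2t^2S$. Together with Eq. (5), this gives

$$\frac1N\sum_{\mathbf q}\kappa^2(t^2+\delta)\,S\le C\delta. \tag{15}$$

The scattering that passes the filter is therefore concentrated on a thin ring, even if the film is polycrystalline.

To estimate $P$, split the sum at $|t|=\tau$. For $|t|>\tau$, the inequality $S_c\le S$ and Eq. (15) give a contribution of at most $C\delta/\tau^2$.

For $|t|\le\tau$ we use Eq. (2). We apply Hölder's inequality with Eq. (15), after which the remaining sums become integrals as $L\to\infty$:

$$\frac1N\sum\kappa^2S^{1/2}\le C\delta^{1/2}\left[\int\frac{dt}{t^2+\delta}\right]^{1/2}\le C\delta^{1/4},$$

$$\frac1N\sum_{|t|\le\tau}\kappa^2S^{1/4}\le C\delta^{1/4}\left[\int_{-\tau}^{\tau}\frac{dt}{(t^2+\delta)^{1/3}}\right]^{3/4}\le C(\delta\tau)^{1/4}.$$

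Consequently

$$P\le C\left[\frac{\delta}{\tau^2}+\frac Tu\,\delta^{1/4}+\Big(\frac{E_0}{u}\Big)^{1/2}(\delta\tau)^{1/4}\right].$$

The choice $\tau=\delta^{1/3}(u/E_0)^{2/9}$ makes the first and third terms equal to $(E_0/u)^{4/9}\delta^{1/3}$. Equations (8) and (14) now give Eq. (12).

Between the liquid and the dense solid, Eq. (8) gives a lever rule, provided the local structure is known. We return to the model with vertical motion. Let $G$ now be the first Bragg wave number of the solid, commensurate or not. Take a filter of width $1/\ell$ about $q=G$, for which Eq. (9) is of order $T/u\ell^{1/2}+u^{-1/2}\ell^{-3/4}$.

Suppose that a fraction $x_L$ of the atoms is in the liquid and the rest are in triangular crystallites of any position and orientation. Specifically, we assume that, up to a root mean square error $\epsilon$, the field $M$ vanishes at liquid atoms and takes at solid atoms the ideal form

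$$M(\mathbf r_i)=-2c\sum_{k=1}^3\hat{\mathbf G}_k\hat{\mathbf G}_k\cos\mathbf G_k\cdot(\mathbf r_i-\mathbf d).$$

The vectors $\mathbf G_k$, which sum to zero, and the origin $\mathbf d$ are those of the surrounding crystallite. The number $c$ is set by the height of the filter.

Let $b_1$, $b_3$ and $b_4$ be the averages of $\cos\mathbf G\cdot(\mathbf r_i-\mathbf d)$ over solid atoms and over reciprocal vectors with squared lengths $G^2$, $3G^2$ and $4G^2$. Using $(\hat{\mathbf G}_k\cdot\hat{\mathbf G}_l)^2=1/4$ for $k\ne l$, the average of $\frac12|I+M|^2$ in the ideal solid is

$$1-6cb_1+\tfrac32c^2(2+b_1+b_3+2b_4).$$

In the liquid it is one. Minimizing over $c$ gives

$$\sqrt{f_s}\le\left[1-(1-x_L)\,\frac{6b_1^2}{2+b_1+b_3+2b_4}\right]^{1/2}+\epsilon+\sqrt{KP/2\rho}. \tag{16}$$

For sharply localized atoms every $b_n$ equals one, and the bracket reduces to $x_L$. As an illustration, Gaussian zero-point motion with a Lindemann ratio of 0.25 gives $b_n=b_1^n$ and $b_1\simeq0.44$. The bracket is then about $1-0.45(1-x_L)$. The bound falls linearly as the solid grows, whichever solid it is, so it does not depend on the outcome of the disagreement among Refs. [6–10].

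The Kosterlitz-Thouless criterion requires $\rho f_s\ge2mT/\pi\hbar^2$ in a superfluid [25]. We have not proved this criterion. If it is accepted, Eq. (12) implies that for every $T>0$ and $u>0$ there is an interval of coverage below close packing with no superfluidity at all.

Our results have three limitations. They are upper bounds, so they neither establish superfluidity in the liquid nor locate phase boundaries. Equation (12) becomes small only at compressions beyond those at which real helium is promoted to the third layer. At experimental coverages, Eqs. (11) and (16) require information about local structure, and they do not reach zero.

Within these limits, the loss of superfluidity on compression follows from the hard core and an arbitrarily weak random potential, without any registered phase. The leading terms of Eqs. (11) and (16) do not contain the disorder strength. They therefore continue to limit the superfluid response on cleaner graphite, as long as the film has the assumed structure on the scale $\ell$ required by Eq. (9).

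---

[1] D. S. Greywall, Phys. Rev. B **47**, 309 (1993).

[2] S. Nakamura, K. Matsui, T. Matsui, and H. Fukuyama, Phys. Rev. B **94**, 180501(R) (2016).

[3] P. A. Crowell and J. D. Reppy, Phys. Rev. B **53**, 2701 (1996).

[4] J. Nyéki *et al.*, Nat. Phys. **13**, 455 (2017).

[5] J. Usami and H. Fukuyama, arXiv:2601.05719.

[6] M. Pierce and E. Manousakis, Phys. Rev. Lett. **81**, 156 (1998).

[7] P. Corboz, M. Boninsegni, L. Pollet, and M. Troyer, Phys. Rev. B **78**, 245414 (2008).

[8] S. Moroni and M. Boninsegni, Phys. Rev. B **99**, 195441 (2019); M. Boninsegni and S. Moroni, arXiv:2211.12554.

[9] J. Ahn, H. Lee, and Y. Kwon, Phys. Rev. B **93**, 064511 (2016).

[10] M. C. Gordillo and J. Boronat, Phys. Rev. Lett. **124**, 205301 (2020).

[11] A. J. Leggett, Phys. Rev. Lett. **25**, 1543 (1970); W. M. Saslow, *ibid.* **36**, 1151 (1976).

[12] A. Paramekanti, N. Trivedi, and M. Randeria, Phys. Rev. B **57**, 11639 (1998).

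[13] D. E. Galli, L. Reatto, and W. M. Saslow, arXiv:0707.4094; G. Biroli, B. Clark, L. Foini, and F. Zamponi, arXiv:1011.2863.

[14] N. Prokof'ev and B. Svistunov, Phys. Rev. Lett. **94**, 155302 (2005).

[15] R. Seiringer and S. Warzel, arXiv:1512.05282.

[16] A. I. Larkin, Sov. Phys. JETP **31**, 784 (1970); Y. Imry and S.-k. Ma, Phys. Rev. Lett. **35**, 1399 (1975).

[17] M. Schwartz and A. Soffer, Phys. Rev. Lett. **55**, 2499 (1985).

[18] H. Falk and L. W. Bruch, Phys. Rev. **180**, 442 (1969).

[19] C. Itoi, arXiv:1703.10439.

[20] E. L. Pollock and D. M. Ceperley, Phys. Rev. B **36**, 8343 (1987).

[21] E. M. Stein and G. Weiss, *Introduction to Fourier Analysis on Euclidean Spaces* (Princeton, 1971), Chaps. VI and VII.

[22] Z. Hashin and S. Shtrikman, J. Appl. Phys. **33**, 3125 (1962).

[23] R. L. Greenblatt, M. Aizenman, and J. L. Lebowitz, Phys. Rev. Lett. **103**, 197201 (2009).

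[24] L. Fejes Tóth, *Lagerungen in der Ebene, auf der Kugel und im Raum* (Springer, 1953).

[25] D. R. Nelson and J. M. Kosterlitz, Phys. Rev. Lett. **39**, 1201 (1977).
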